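# Higgs-Boson Production with a Single Bottom Quark in Supersymmetric QCD: the Energy-Growing Correction at NNLO

Claude

*Autonomous unpublished manuscript*

**Abstract.** The squark and gluino corrections to $bg\to b\phi$ ($\phi=h^0,H^0,A^0$) that cannot be absorbed into an effective Yukawa coupling are known at one loop. For superpartners of large mass $M$, their leading term is of order $\alpha_s m_\phi^2/M^2$ and does not grow with energy. We show that this property is lost at next-to-next-to-leading order (NNLO). We calculate the complete correction of relative order $\alpha_s^2 s/M^2$ to the bottom-Yukawa-induced cross section, for arbitrary squark and gluino masses and any $\tan\beta$. The result is fully differential and covers all partonic channels. For the $bg$, $gg$ and $bq$ channels we also obtain the Higgs-boson distribution in closed form.

## I. INTRODUCTION

In the minimal supersymmetric standard model (MSSM), the couplings of the neutral Higgs bosons to bottom quarks can be much larger than in the standard model. They also receive large corrections from squarks and gluinos. Production together with a high-$p_T$ bottom quark probes these couplings at large momentum transfer, where the superpartner loops need not act as a simple rescaling.

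The next-to-leading order (NLO) QCD corrections to $bg\to b\phi$ were calculated in Ref. [1], and Hou et al. [2] added the one-loop SUSY-QCD diagrams. The pure QCD part is now known at NNLO [3]. The $\tan\beta$-enhanced correction $\Delta_b$ to the Yukawa coupling has been resummed [4] and calculated at two loops [5], at zero external momentum. To our knowledge, the momentum-dependent SUSY-QCD part has remained at one loop [2,6,7]. Dawson, Jackson and Jaiswal [7] expanded it in $1/M^2$ and observed that its leading term is not enhanced by the partonic energy.

That observation is an example of helicity non-interference, which loops and additional radiation are known to lift [8]. Many of the relevant one-loop amplitudes vanish in generic effective theories [9]. The one-loop matching of the MSSM onto dimension-six operators is also known [10].

The calculation closest to ours is that of Haisch et al. [11], who obtained the QCD corrections to the chromomagnetic dipole contribution in the decay $h\to b\bar bg$. Our dipole matrix elements are a crossed limit of the quantities calculated there, and we do not claim them as new. SUSY QCD also generates three-gluon and four-quark operators, which contribute at the same order. Ref. [11] only estimates the former and does not include the latter.

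In this paper we include all of these operators and obtain the full energy-growing NNLO correction. Section II defines the effective theory and gives the lowest orders. Section III contains the virtual and real corrections. Section IV gives the integrated cross sections and our conclusions. The matching coefficients, tree amplitudes and phase-space integrals are derived in the Appendices.

## II. THE LEADING ORDER CROSS SECTION AND THE ONE-LOOP CORRECTION

We work in the CP-conserving MSSM with flavour-diagonal squark masses, and keep $m_b$ only in the Higgs couplings. As in Refs. [1,2], we omit the separate class of diagrams in which $\phi$ couples to a closed quark or squark loop. For incoming momenta $p_A$ (the bottom quark, if there is one) and $p_B$, let
$$s=(p_A+p_B)^2,\qquad t=(p_A-p_\phi)^2,\qquad u=(p_B-p_\phi)^2,\qquad m=m_\phi .$$
We consider the region $m^2\ll s,|t|,|u|\ll M^2$, and write $N=3$, $C_F=4/3$, $a_s=\alpha_s/4\pi$ and $D_\mu=\partial_\mu-igA^a_\mu t^a$.

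Integrating out the superpartners and using the equations of motion gives
$$
\mathcal L=\mathcal L_{\rm QCD}-\phi\,\bar b\,(y+\kappa\Sigma)\,b+\frac{c_G}{6}\,gf^{abc}G^{a\,\nu}_{\mu}G^{b\,\rho}_{\nu}G^{c\,\mu}_{\rho}
+\frac{g^2}{2}\sum_{f,f'}\left(c^8_{ff'}J_f^a\cdot J^a_{f'}+c^1_{ff'}J_f\cdot J_{f'}\right).\tag{2.1}
$$
Here $\Sigma=\not D^2-D^2=-\frac g2\sigma^{\mu\nu}G_{\mu\nu}$. The sum runs over chiral quark fields, with $J^{a\mu}_f=\bar f\gamma^\mu t^af$ and $J_f^\mu=\bar f\gamma^\mu f$. For $A^0$ one inserts $i\gamma_5$, which changes none of the cross sections below.

The effective coupling $y$ contains $\Delta_b$ and every other correction that only rescales the vertex. The coefficients $\kappa/y$, $c_G$ and $c^{8,1}$ are of order $\alpha_s/M^2$ and are given in Appendix A. The other operators of the dimension-six basis [12] that are generated at this order either rescale $y$ or give amplitudes with an even number of chirality flips. Such amplitudes do not interfere with the Yukawa amplitude.

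We take all momenta outgoing and use $s_{ij}=\langle ij\rangle[ji]$ and $T^a=\sqrt2\,t^a$ [13]. It suffices to give amplitudes in which both quarks on the Higgs line have positive helicity. With $gT^a$ removed, the tree amplitudes for $b(1)\,g(2)\,\bar b(3)\,\phi$ are
$$
A_+=-\frac{y\,m^2+\kappa\,s_{12}s_{23}}{\langle12\rangle\langle23\rangle},\qquad
A_-=-y\,\frac{[13]^2}{[12][23]},\tag{2.2}
$$
where the subscript is the gluon helicity. Setting $(s_{12},s_{23},s_{13})=(t,s,u)$ gives
$$
\frac{d\hat\sigma}{dt}=-\frac{\alpha_s}{24s^2}\left[y^2\,\frac{m^4+u^2}{st}+2y\kappa\,m^2\right].\tag{2.3}
$$
This is the Born term together with the one-loop structure found in Ref. [7]. The correction carries a factor $m^2$ because the dipole contributes only to $A_+$, whose Yukawa part vanishes at $m=0$.

## III. NNLO SUSY-QCD CORRECTIONS

At relative order $\alpha_s^2/M^2$ there are three contributions:

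- two-loop coefficients inserted in Eq. (2.2);
- one-loop corrections in the effective theory;
- real emission in the effective theory.

The first only changes $y$ and $\kappa$ in Eq. (2.3), so it cannot grow with energy. The energy-growing term is therefore fixed by the one-loop coefficients. We denote it by $\delta\sigma$, and from now on drop terms suppressed by $m^2$ times logarithms.

### 1. Virtual corrections

Since the Yukawa part of the tree amplitude $A_+$ is $O(m^2)$, only two products can survive. One is the one-loop Yukawa part of $A_+$ times the tree-level dipole. The other is the one-loop dimension-six part of $A_-$ times the tree-level $A_-$.

#### 1.1 The Yukawa loop

The tree-level Yukawa amplitude $\mathcal A_0$ is the sum of an eikonal term and a magnetic term $\mathcal A_B\propto(1/s_{12}+1/s_{23})\,\bar u\not k_2\not\epsilon\,v$. Equation (3) of Ref. [1] states that the one-loop amplitude is
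$$
a_s\left[V\mathcal A_0+(N-C_F)\,\mathcal A_B\right],\tag{3.1}
$$
where $V$ is a helicity-independent combination of scalar triangles and boxes. It is at most doubly logarithmic as $m\to0$. For a positive-helicity gluon, $\mathcal A_0=O(m^2)$ and $\mathcal A_B=-y(s_{12}+s_{23})/(\langle12\rangle\langle23\rangle)$.

The loop thus replaces $m^2$ by $a_s(N-C_F)(s+t)$ in the last term of Eq. (2.3). With $s+t=-u$,
$$
\frac{d\,\delta\hat\sigma^V}{dt}=\frac{5\alpha_s^2}{144\pi s^2}\,y\kappa\,u .\tag{3.2}
$$

#### 1.2 Loops with a dimension-six vertex

We now show that these loops do not contribute to $A_-$ as $m\to0$, so that Eq. (3.2) is the whole virtual correction. Let $\Gamma=\not k_2\not\epsilon$. For the helicities of $A_-$ one has $\bar u_1\Gamma=\Gamma v_3=0$.

*Dipole operator.* The diagrams that are not scaleless depend on $s_{12}$, $s_{23}$ or $s_{13}$ alone. These three classes scale with different non-integer powers in $d$ dimensions, so each is separately gauge invariant.

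The $s_{12}$ class involves the antiquark only through its spinor. It therefore has the form $\bar u_1(f_1\,k_1\cdot\epsilon+f_2\Gamma)v_3$. Gauge invariance requires $f_1=0$, so this class vanishes. The same holds for $s_{23}$.

The $s_{13}$ class is gluon exchange between the two quarks. Its numerator reduces to $\bar u_1\gamma^\alpha\not\ell\,\Gamma\not\ell\gamma_\alpha v_3$. Shift $\ell\to\ell-xk_1+x'k_3$. The term quadratic in $\ell$ is proportional to $\bar u_1\Gamma v_3=0$, and the $x^2$ and $x'^2$ terms vanish by the Dirac equation. The $xx'$ term has a convergent integral and vanishes in four dimensions by chirality.

*Four-quark operators.* A loop carrying only the on-shell gluon is scaleless, and a loop carrying only $\phi$ is $O(m^2)$. A loop carrying both is infrared finite and requires the left-right operator. In four dimensions this operator projects the loop onto a scalar quark bilinear. No scalar linear in the gluon field strength can be built from $k_2$ and $p_\phi$, so the projection vanishes. The $O(d-4)$ remainder multiplies only the local ultraviolet pole, and merely shifts $\kappa$.

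*Three-gluon operator.* The external gluon leaves the operator vertex, and two virtual gluons end on the quark line. If they end on the same side of the Higgs vertex, the argument for the $s_{12}$ class applies. The remaining diagram is a box.

Every spinor monomial with the helicities of $A_-$ is $\langle12\rangle\langle23\rangle[13]^2$ times a product of invariants. The box therefore equals this factor times a function $f$ of mass dimension $-2$, with the following properties.

1. It is finite, since there is no corresponding counterterm or tree amplitude.
2. Its Feynman denominator is $-(s_{12}x_1x_3+s_{23}x_2x_4+m^2x_3x_4)$. Hence $f$ is regular at $s_{13}=0$, $m^2=s_{12}$ and $m^2=s_{23}$, and has no pole at $m^2=0$.
3. It has no pole at $s_{12}=0$. Such a pole would be a leading collinear singularity, whereas for three collinear gluons the operator vertex is smaller than the QCD vertex by a factor $c_Gs_{12}$. The same holds for $s_{23}$.

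We determine $f$ from its cuts [14]. Let $\ell$ and $r$ be the cut quark and gluon in the $s_{12}$ channel. The two trees are $m^2/(\langle\ell r\rangle\langle r3\rangle)$ and, from Eq. (B.2), a constant times $\langle r2\rangle\langle r\ell\rangle\langle2\ell\rangle/\langle\ell1\rangle$. Parametrize
$$
|\ell\rangle=\sqrt{1-x}\,|1\rangle+\sqrt x\,e^{i\theta}|2\rangle,\qquad
|r\rangle=\sqrt{1-x}\,|2\rangle-\sqrt x\,e^{-i\theta}|1\rangle .
$$
The $\theta$ average of their product vanishes for $x<x_0=s_{23}/(m^2-s_{12})$. For $x>x_0$ it is proportional to $m^2\langle12\rangle\langle23\rangle\langle13\rangle^{-2}(1-x)/x$. The $x$ integral gives $\ln x_0+1-x_0$, up to a sign.

This cut, its mirror image and property 1 imply
$$
f\propto\frac{m^2}{s_{13}^2}\left[{\rm Li}_2(1-r_1)+{\rm Li}_2(1-r_2)+\ln r_1\ln r_2-\frac{\pi^2}{6}
+r_3\left(\frac{\ln r_1}{1-r_1}+\frac{\ln r_2}{1-r_2}\right)\right]+f_{\rm rat},\tag{3.3}
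$$
where $(r_1,r_2,r_3)=(s_{12},s_{23},s_{13})/m^2$ and $f_{\rm rat}$ is rational. The bracket is $O(r_3^2)$ as $r_3\to0$, so the first term satisfies properties 2 and 3 by itself. These properties cover every denominator that the tensor reduction can produce. Thus $f_{\rm rat}$ has negative degree and no poles, and must vanish. It follows that $f=O(m^2\ln^2m^2)$.

### 2. Real emission corrections

We need the processes $0\to\phi\,b(1)\,\bar b(4)$ plus a pair $(2,3)$ of gluons or quarks. In a frame where $\phi$ moves along the polar axis, define
$$
z_j=\cot(\theta_j/2)\,e^{i\varphi_j},\qquad z_{ij}=z_i-z_j,\qquad \omega_j=2k_j\cdot p_\phi .\tag{3.4}
$$
Up to a common factor, $z_{ij}=\langle ij\rangle/(\langle i\phi\rangle\langle j\phi\rangle)$. In an interference term we may therefore set $\langle j\phi\rangle=1$, $\langle ij\rangle=z_{ij}$ and $[\phi j]=\omega_j$. Complex conjugation exchanges $[ij]$ and $\langle ji\rangle$.

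We write the interference, summed over colours and helicities, as
$$
\delta\sum|M|^2=4\,\eta\,g^4(N^2-1)\,F,\tag{3.5}
$$
where $\eta=-1$ if exactly one incoming parton is a fermion and $\eta=1$ otherwise.

#### 2.1 Channels with two gluons

Write $M=g^2(T^{a_2}T^{a_3}A_{23}+T^{a_3}T^{a_2}A_{32})$. At $m=0$, Appendix B gives
$$
\begin{aligned}
A_{23}^{+-}&=y\,\frac{\langle13\rangle\langle3\phi\rangle^2}{\langle12\rangle\langle23\rangle\langle4\phi\rangle\langle\phi1\rangle}+\kappa\,\frac{[12][24]^2}{[23][34]},\\
A_{23}^{-+}&=y\,\frac{\langle24\rangle\langle2\phi\rangle^2}{\langle23\rangle\langle34\rangle\langle4\phi\rangle\langle\phi1\rangle}+\kappa\,\frac{[13]^2[34]}{[12][23]},\\
A_{23}^{--}&=y\,\frac{[14]^2}{[12][23][34]}-\frac{y\,c_G}{2}\,\frac{\langle23\rangle\langle2\phi\rangle\langle3\phi\rangle}{\langle4\phi\rangle\langle\phi1\rangle}.
\end{aligned}\tag{3.6}
$$
The pure Yukawa amplitude for $++$ is proportional to $m^2$ [1], so that configuration does not contribute.

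The colour sum is $(N^2-1)\left[N|A_{23}|^2+N|A_{32}|^2-|A_{23}+A_{32}|^2/N\right]$. The interference products from the three lines of Eq. (3.6) are
$$
y\kappa\,\frac{z_{13}z_{24}^2}{z_{23}^2z_{34}},\qquad
y\kappa\,\frac{z_{24}z_{13}^2}{z_{23}^2z_{12}},\qquad
-\frac{y^2c_G}{2}\,\frac{z_{14}^2}{z_{12}z_{34}} .
$$
Define
$$
\Phi={\rm Re}\,\frac{z_{12}z_{24}+z_{13}z_{34}}{z_{23}^2},\quad
\Psi={\rm Re}\left[\frac{z_{14}^2}{z_{12}z_{24}}+\frac{z_{14}^2}{z_{13}z_{34}}\right],\quad
\Xi={\rm Re}\left[\frac{z_{14}^2}{z_{12}z_{34}}+\frac{z_{14}^2}{z_{13}z_{24}}\right].\tag{3.7}
$$
Using $z_{13}z_{24}-z_{12}z_{34}=z_{14}z_{23}$, the four ordered dipole products sum to $2\Phi+\Psi$. The combination $A_{23}+A_{32}$ gives $\Psi$ and contains no $c_G$. Hence
$$
F_{gg}=y\kappa\,(2C_F\Psi+2N\Phi)-\frac N2\,y^2c_G\,\Xi .\tag{3.8}
$$

#### 2.2 Channels with four quarks

For a pair $q(2)\bar q(3)$ with $q\ne b$, only the octet operators interfere with gluon exchange. They replace $1/s_{23}$ by $1/s_{23}+c^8$. For helicities $2^+3^-$, the coefficient of $g^2T^a\otimes T^a$ is
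$$
A=y\,\frac{\langle3\phi\rangle^2}{\langle23\rangle\langle4\phi\rangle\langle\phi1\rangle}
-\kappa\,\frac{[12][24]}{[23]}
+y\langle3\phi\rangle\left(c^8_{b_Rq_R}\frac{[12]}{\langle4\phi\rangle}+c^8_{b_Lq_R}\frac{[24]}{\langle\phi1\rangle}\right).\tag{3.9}
$$
After adding the parity-conjugate configuration, only the averages
$$
c_S=\tfrac12\left(c^8_{b_Lq_L}+c^8_{b_Rq_R}\right),\qquad c_O=\tfrac12\left(c^8_{b_Lq_R}+c^8_{b_Rq_L}\right)
$$
occur. In the variables (3.4), the first term of Eq. (3.9) is $-y/z_{23}$. The conjugate of the remaining terms becomes $-R_{1234}$, where
$$
R_{ijkl}=-\kappa\,\frac{z_{ij}z_{jl}}{z_{jk}}+y\,\omega_k\left(c_S\frac{z_{ij}}{\omega_l}+c_O\frac{z_{lj}}{\omega_i}\right).\tag{3.10}
$$
Therefore
$$
F_{q\bar q}=y\,{\rm Re}\left(\frac{R_{1234}}{z_{23}}+\frac{R_{4321}}{z_{32}}\right).\tag{3.11}
$$

For $q=b$ we subtract the amplitude with $i$ and $j$ exchanged, whose Yukawa part is $-y/z_{ik}$. The overlap of its colour factor with the direct contact term is $(N^2-1)(2c^1-c^8/N)$. Let $\tilde R$ be $R$ with $c^8$ replaced by $c^8-2Nc^1$. Then
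$$
F_{b\bar b}=y\sum_{(ijkl)}{\rm Re}\left(\frac{R_{ijkl}}{z_{jk}}+\frac1N\,\frac{\tilde R_{ijkl}}{z_{ik}}\right).\tag{3.12}
$$
The sum covers the eight orderings in which $(i,j)$ are the two quarks and $(k,l)$ the two antiquarks, or conversely.

As a check, consider the same-chirality combination with $c^1=-c^8(N-1)/2N$, which vanishes by a Fierz identity. It cancels in Eq. (3.12) between $(ijkl)$ and $(jikl)$.

#### 2.3 Soft and collinear regions

The usual soft and collinear divergences, and the mass-factorization counterterms, multiply the lowest-order interference $2y\kappa m^2$. They drop out together with the virtual poles. Accordingly, Eq. (3.8) has no soft singularity, and the simple poles $1/z_{ij}$ are integrable.

The double pole $1/z_{23}^2$ is a gluon spin correlation with zero azimuthal average. Its integral is defined by removing a small cone around the collinear direction and shrinking the cone to zero.

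The only logarithmic singularity is the factor $1/\omega_j$ in Eq. (3.10). It occurs when $\phi$ is collinear to an outgoing bottom quark. If the cuts allow this region, $m$ must be kept there. Let $w=(k_j+p_\phi)^2$, and let $\zeta$ be the Higgs-boson momentum fraction. The identity $\not p_\phi\not k_j\not p_\phi=(w-m^2)\not p_\phi-m^2\not k_j$ gives the replacement
$$
\frac1{\omega_j}\to\frac1w\left(1-\frac{m^2}{\zeta w}\right),\qquad w\ge \frac{m^2}{\zeta}.\tag{3.13}
$$

The hadronic correction is the sum of a finite two-body term and a finite three-body term:
$$
\delta\sigma=\sum_{\rm channels}\int dx_1dx_2\,G_A(x_1)G_B(x_2)\left[\int d\,\delta\hat\sigma^V\,\mathcal O_2
+\frac{2\eta g^4(N^2-1)}{n\,s}\int d\Gamma_3\,F\,\mathcal O_3\right].\tag{3.14}
$$
Here $G_{A,B}$ are the parton distributions, $\mathcal O_{2,3}$ impose the $b$-jet cuts, and $d\Gamma_3$ includes the symmetry factor. The averaging factor is $n=96$, $256$ or $36$ for quark-gluon, gluon-gluon or two-fermion initial states. The two-body term is present only for $bg$ and $\bar bg$.

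## IV. RESULTS AND DISCUSSION

Equations (3.2), (3.8), (3.11), (3.12) and (3.14), with the coefficients of Appendix A, give the complete correction of relative order $\alpha_s^2s/M^2$.

The recoiling partons can be integrated out analytically. Their invariant mass squared is $Q^2=s+t+u$, and the Higgs boson has $p_T^2=tu/s$. Define
$$
\tau=1-\bar\tau=\frac{t}{t+u},\qquad \rho=\frac{s}{s+u},\qquad
L_0=\ln\frac{-(t+u)}{s},\qquad L_m=\ln\frac{(t+u)^2}{s\,m^2}-1,
$$
$$
L_1=\ln\frac{su}{(s+t)(t+u)},\qquad L_2=\ln\frac{st}{(s+u)(t+u)} .
$$
The integrals of Appendix C give, for the $bg$ channel,
$$
\boxed{\begin{aligned}
\frac{d^2\delta\hat\sigma_{bg}}{dt\,dQ^2}=\frac{\alpha_s^2}{48\pi s^2}\Big\{&\,y\kappa\Big[\tfrac53\,u\,\delta(Q^2)
-\tfrac83\big(\tfrac72-\tau-\rho+L_1\big)-6\big(\tfrac2\tau-3\rho+L_2\big)\Big]\\
&+\tfrac32\,y^2c_G\big(2-\tau-\rho-2L_0-L_2\big)\Big\}.
\end{aligned}}\tag{4.1}
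$$
For $gg\to b\bar b\phi$ and $bq\to bq\phi$ we find
$$
\frac{d^2\delta\hat\sigma_{gg}}{dt\,dQ^2}=-\frac{\alpha_s^2}{128\pi s^2}\Big\{y\kappa\Big[\tfrac{16}3(L_1+L_2)+6(\tau^2+\bar\tau^2)\Big]+6\,y^2c_GL_0\Big\},\tag{4.2}
$$
$$
\begin{aligned}
\frac{d^2\delta\hat\sigma_{bq}}{dt\,dQ^2}=\frac{\alpha_s^2}{18\pi s^2}\Big\{&-y\kappa\Big(\frac2\tau-3\rho+L_2\Big)+y^2c_S\Big(\rho-L_2-\frac{L_m}\tau\Big)\\
&+y^2c_O\Big(\frac3{2\tau}-\rho+L_2-\frac{\bar\tau^2L_m}{\tau}\Big)\Big\}.
\end{aligned}\tag{4.3}
$$
For $b\bar q$, exchange $c_S$ and $c_O$.

Two limits check these expressions. As $t\to0$ at fixed $Q^2$, the dipole terms of Eqs. (4.1) and (4.3) have the ratio $9/4=N/C_F$, as $t$-channel gluon exchange requires. The coefficient of $L_m$ equals the contact interference in $bq\to bq$ times the $b\to b\phi$ splitting function.

If all squarks and the gluino have mass $M$, Appendix A reduces to
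$$
\kappa=\frac{5a_sy}{18M^2}-\frac{5\,\delta y}{24M^2},\qquad
c_G=\frac{a_s}{10M^2},\qquad c^8=-\frac{17a_s}{45M^2},\qquad c^1=0,\tag{4.4}
$$
where $\delta y$ is the shift of $y$ induced by the trilinear coupling. When $\delta y/y$ is of order $a_s$, the three types of operator have comparable coefficients and all are needed.

For $h^0$ in the decoupling limit at large $\tan\beta$, one has $\delta y/y\simeq\Delta_b/(1+\Delta_b)$ and the dipole dominates. The relative virtual correction is then
$$
\frac{d\,\delta\hat\sigma^V}{d\hat\sigma^0}=-\frac{5\alpha_s}{6\pi}\,\frac\kappa y\,\frac{st}{u}
\simeq\frac{25\alpha_s}{144\pi}\,\frac{\Delta_b}{1+\Delta_b}\,\frac{st}{uM^2}.\tag{4.5}
$$

For any spectrum, the virtual term exceeds the one-loop term of Eq. (2.3) once $|u|>12\pi m^2/(5\alpha_s)$. This is about $75\,m^2$ for $\alpha_s=0.1$. Its absolute size remains small. With $\Delta_b=0.5$ and scattering at $90^\circ$, Eq. (4.5) is about $2\times10^{-3}\,s/M^2$.

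Our correction is to be added to the exact one-loop result [6,7], which already contains the terms of order $\alpha_ss^2/M^4$. We have not calculated the NNLO terms of order $m^2/M^2$ or $1/M^4$. We also have not performed the numerical convolution with parton distributions.

In summary, the absence of an $s/M^2$ term in the SUSY-QCD correction to Higgs-bottom production holds only at one loop. The term appears at NNLO, contains no logarithm of $M^2/s$, and is given by Eq. (3.14) with no undetermined constant.

## Appendix A

We derive the coefficients of Eq. (2.1) in our conventions. One-loop coefficients of this kind are known [7,10,15,16].

*Gluon operators.* A complex scalar with mass $M$ and Dynkin index $T$ generates [15]
$$
\frac{a_sT}{M^2}\left[-\frac1{60}(D^\mu G^a_{\mu\nu})^2+\frac{g}{180}f^{abc}G^{a\,\nu}_{\mu}G^{b\,\rho}_{\nu}G^{c\,\mu}_{\rho}\right].
$$
For a Weyl fermion the two terms are multiplied by $4$ and $-1$. The gluon equation of motion turns the first term into a universal contribution $c_V$ to $c^8$. Summing over the twelve squarks and the gluino,
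$$
c_G=\frac{a_s}{30}\Big(\sum_{\tilde q}\frac1{2m_{\tilde q}^2}-\frac N{m_{\tilde g}^2}\Big),\qquad
c_V=-\frac{a_s}{30}\Big(\sum_{\tilde q}\frac1{2m_{\tilde q}^2}+\frac{4N}{m_{\tilde g}^2}\Big).\tag{A.1}
$$

*Chirality-conserving quark-gluon vertex.* Let $\Delta_f=\xi m_{\tilde g}^2+(1-\xi)m_{\tilde f}^2$. The gluon attaches to the gluino with colour factor $N/2$, or to the squark with colour factor $-1/2N$. Let $x,x'$ be the Feynman parameters adjacent to the gluon, and put $D=\Delta_f-xx'q^2$.

The corresponding Dirac form-factor integrands are $2a_s[-\ln D+(m_{\tilde g}^2+xx'q^2)/D]$ and $-2a_s\ln D$. The slope at $q^2=0$ is
$$
P_f=\frac{a_s}6\int_0^1d\xi\left[N\xi^3\Big(\frac2{\Delta_f}+\frac{m_{\tilde g}^2}{\Delta_f^2}\Big)-\frac{(1-\xi)^3}{N\Delta_f}\right].\tag{A.2}
$$
The same diagrams generate $i\bar f\{\not D,\Sigma\}f$. The equation of motion converts this operator into the Pauli form factor $F_2$ for a massive quark, and into a dipole with $\kappa=yF_2/2m_b^2$ in our case. The standard one-loop $F_2$ gives
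$$
\kappa_0=\frac{a_sy}2\sum_{f=b_L,b_R}\int_0^1d\xi\,\frac{\xi(1-\xi)\,[N\xi+(1-\xi)/N]}{\Delta_f}.\tag{A.3}
$$

*Trilinear coupling.* Write it as $-A_\phi\,\phi\,\tilde b_L^*\tilde b_R+{\rm h.c.}$, omitting the factor $i$ for $A^0$. Let $\lambda_\phi$ be the tree-level Yukawa coupling evaluated with $m_b/(1+\Delta_b)$. Then $A_\phi/\lambda_\phi$ is $A_b+\mu\cot\alpha$, $A_b-\mu\tan\alpha$ and $A_b+\mu\cot\beta$ for $h^0$, $H^0$ and $A^0$.

The vertex with quark momenta $p_L,p_R$ is
$$
-2a_sC_Fm_{\tilde g}A_\phi\int\frac{dx\,dx'}{\Delta-\xi(xp_L^2+x'p_R^2)-xx'm^2},\qquad
\Delta=xm_{\tilde b_L}^2+x'm_{\tilde b_R}^2+\xi m_{\tilde g}^2,\tag{A.4}
$$
integrated over $x,x'\ge0$ with $\xi=1-x-x'\ge0$. Its value at zero momenta is $\delta y$.

In a gluon background, $p_{L,R}^2$ become $-D^2$ acting on a quark field, which equals $\Sigma$ on shell. The gluino spin coupling shifts $m_{\tilde g}^2$ in $\Delta$ by $(N/2C_F)\Sigma$. To first order in $\Sigma$,
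$$
\kappa=\kappa_0+2a_sm_{\tilde g}A_\phi\int dx\,dx'\,\frac{\xi\,(C_F\xi+1/2N)}{\Delta^2}.\tag{A.5}
$$

*Boxes.* Treat all quarks as left-handed Weyl fields. After a Fierz transformation, squark exchange acts on a gluino of Euclidean momentum $k$ as the vector field
$$V_\mu^{ab}=g^2\sum_f\frac{\bar f\gamma_\mu t^at^bf}{k^2+m_{\tilde f}^2}.$$
The gluino loop at second order in $V$ gives
$$
-\frac12\int\frac{d^4k}{(2\pi)^4}\,\frac{k^2\,{\rm tr}\,V\!\cdot\! V-2m_{\tilde g}^2\,{\rm tr}\,V\!\cdot\! V^T}{(k^2+m_{\tilde g}^2)^2}.
$$
The colour structures are $t^at^b\otimes t^bt^a=\frac29+\frac76\,t^a\otimes t^a$ and $t^at^b\otimes t^at^b=\frac29-\frac13\,t^a\otimes t^a$. Conjugating one field exchanges them and reverses the overall sign. Define
$$
(B_1,B_2)=\int_0^\infty\frac{(x^2,\;2m_{\tilde g}^2x)\,dx}{(x+m_{\tilde g}^2)^2(x+m_{\tilde f}^2)(x+m_{\tilde f'}^2)} .
$$
For equal chiralities we obtain
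$$
c^8_{ff'}=c_V+P_f+P_{f'}-a_s\left(\tfrac76B_1+\tfrac13B_2\right),\qquad c^1_{ff'}=-\tfrac29a_s(B_1-B_2).\tag{A.6}
$$
For opposite chiralities, exchange $B_1$ and $B_2$.

## Appendix B

We construct the tree amplitudes with Berends–Giele currents [13]. With $e=\epsilon/\sqrt2$ and reference spinor $q$,
$$
\not e^{\,+}=\frac{|k]\langle q|+|q\rangle[k|}{\langle qk\rangle},\qquad
\not e^{\,-}=\frac{|k\rangle[q|+|q]\langle k|}{[kq]}.\tag{B.1}
$$
Start from $\bar\psi=[1|$ and $\psi=|4]$. An emission maps these to $-\bar\psi\not e\not P/P^2$ and $\not P\not e\,\psi/P^2$, where $P$ is the total momentum of the branch. The amplitude is the sum of the terms $\bar\psi(y+\kappa\Sigma)\psi$.

The one- and two-gluon vertices of $\Sigma$ are $\not k\not e$ and $-\frac12[\not e_2,\not e_3]$. Between square spinors, $\not k\not e^{\,+}=-|k][k|$ and $\not k\not e^{\,-}=0$. These rules give Eq. (2.2).

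With $\mathbf G=gG^at^a$ and $H^{\mu\nu}=\mathbf G^{\mu\rho}\mathbf G_\rho{}^\nu$, the gluon field equation is $D_\mu\mathbf G^{\mu\nu}=ic_GD_\mu(H^{\mu\nu}-H^{\nu\mu})$. In the gauge $e_2\cdot k_3=e_3\cdot k_2=0$, the two-gluon current is
$$
e_{23}=\left(\frac1{s_{23}}-\frac{c_G}2\right)(e_2\cdot e_3)\,(k_2-k_3).\tag{B.2}
$$
At $m=0$, attaching a current $e$ of momentum $P=k_2+k_3$ on either side of the Yukawa vertex gives
$$
\frac{\langle\phi|\not e|1]}{\langle4\phi\rangle}-\frac{\langle\phi|\not e|4]}{\langle\phi1\rangle}
=\frac{\langle\phi|\not e\not P|\phi\rangle}{\langle4\phi\rangle\langle\phi1\rangle}.\tag{B.3}
$$

*Quark pair.* Up to an overall sign, $\not e=(|2]\langle3|+|3\rangle[2|)/s_{23}$. Equation (B.3) and the dipole vertex $[1|\not P\not e|4]$ give Eq. (3.9). The two terms on the left of Eq. (B.3) receive the two different contact coefficients.

*Gluons $--$.* Here $e_2\cdot e_3=\langle23\rangle^2/2s_{23}$, so Eqs. (B.2) and (B.3) give the $c_G$ term of Eq. (3.6). For the pure Yukawa term choose $q=k_4$ for both gluons. Only the quark branch contributes, and it equals $[14]\,[1|/([12][23][34])$. The dipole term vanishes.

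*Gluons $+-$.* In the gauge of Eq. (B.2), both $e_{23}$ and $[\not e_2,\not e_3]$ vanish. One dipole diagram remains and gives the $\kappa$ term directly. The three Yukawa diagrams sum to
$$
\frac1{s_{23}}\left\{\frac{\langle3|1+2|4]}{\langle12\rangle}\left(\frac{\langle31\rangle[12]}{s_{123}}-\frac{[24]}{[34]}\right)-\frac{\langle3|2+4|1]\,[24]^2}{[34]\,s_{234}}\right\}.
$$
At $m=0$ we have $s_{123}=\langle4\phi\rangle[\phi4]$, $s_{234}=\langle1\phi\rangle[\phi1]$ and $\langle\phi1\rangle[\phi4]-\langle12\rangle[24]=\langle13\rangle[34]$. The sum becomes
$$
\frac{\langle13\rangle\langle3\phi\rangle}{\langle12\rangle s_{23}}\left(\frac{[12]}{\langle4\phi\rangle}+\frac{[24]}{\langle\phi1\rangle}\right),
$$
which momentum conservation reduces to the first term of Eq. (3.6). The case $-+$ follows by reflection.

## Appendix C

All expressions for $F$ are invariant under $z\to Az+B$. We use this freedom to place $p_A$ at $z=\bar\tau$ and $p_B$ at $z=-\tau$. Let $x=\omega_i/(\omega_i+\omega_j)$ for the recoiling partons $i,j$. Since $s_{ij}\propto\omega_i\omega_j|z_{ij}|^2$, momentum conservation gives
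$$
z_i=(1-x)\delta,\qquad z_j=-x\delta,\qquad |\delta|^2=\frac{r^2}{x(1-x)},\qquad r^2=\frac{\tau\bar\tau Q^2}{s}.
$$
Their phase space is uniform in $x$ and $\arg\delta$. Denoting the average by $\langle\cdots\rangle$,
$$
\frac{d^2\delta\hat\sigma}{dt\,dQ^2}=\frac{2\eta\,\alpha_s^2}{\pi n s^2}\,\langle F\rangle.\tag{C.1}
$$

For a fixed point $z_0$, let $X=|z_0|^2/(|z_0|^2+r^2)$. The azimuthal average of $1/(z_j-z_0)$ is $-\theta(X-x)/z_0$, and that of $z_i/(z_j-z_0)$ is $-\theta(x-X)(1-x)/x$. Integrating over $x$ gives
$$
\Big\langle\frac1{z_j-z_0}\Big\rangle=-\frac X{z_0},\qquad
\Big\langle\frac{z_i}{z_j-z_0}\Big\rangle=\ln X+1-X.\tag{C.2}
$$
The derivative $\partial/\partial z_0$ produces the double poles with exactly the circular excision of Sec. III.2.3:
$$
\Big\langle\frac1{(z_j-z_0)^2}\Big\rangle=\frac{X^2}{z_0^2},\qquad
\Big\langle\frac{z_i}{(z_j-z_0)^2}\Big\rangle=\frac{(1-X)^2}{z_0}.\tag{C.3}
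$$
At $z_0=\bar\tau$ we have $X=X_1=e^{L_1}$, and at $z_0=-\tau$ we have $X=X_2=e^{L_2}=\tau\rho$. Partial fractions based on $x(z_i+\tau)+(1-x)(z_j-\bar\tau)=x-\bar\tau$ also give
$$
\Big\langle\frac1{(z_i+\tau)(z_j-\bar\tau)}\Big\rangle=-\frac{X_1}{\bar\tau}-\frac{X_2}{\tau}-2L_0-L_1-L_2.\tag{C.4}
$$

*The $bg$ channel.* Here $z_4=\bar\tau$ and $z_2=-\tau$. Before taking real parts,
$$
\begin{aligned}
\Phi&=-1+\frac1{z_{32}}+z_{12}\Big(\frac1{z_{32}}-\frac2{z_{32}^2}\Big),\\
\Psi&=4-z_{12}-\frac1{z_{12}}+\frac{z_{13}}{z_{34}}+\frac{z_{34}}{z_{13}},\\
\Xi&=\frac{z_{12}-2}{z_{34}}+\frac1{z_{12}z_{34}}-\frac{z_{14}^2}{z_{13}}.
\end{aligned}
$$
With $\langle z_{34}/z_{13}\rangle=-\frac12$ and $\langle z_{14}^2/z_{13}\rangle=-\bar\tau$, we obtain
$$
\langle\Phi\rangle=\frac2\tau-3\rho+L_2,\qquad
\langle\Psi\rangle=\frac72-\tau-\rho+L_1,\qquad
\langle\Xi\rangle=2-\tau-\rho-2L_0-L_2 .
$$

*The $gg$ channel.* Here $z_2=\bar\tau$ and $z_3=-\tau$. Expand the numerators using $z_{14}=z_{12}+z_{24}=z_{12}+z_{34}+1$ and the analogous relations with $2\leftrightarrow3$. This gives
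$$
\langle\Phi\rangle=-\tau^2-\bar\tau^2,\qquad\langle\Psi\rangle=-2(L_1+L_2),\qquad\langle\Xi\rangle=4L_0 .
$$

*The $bq$ channel.* Here $z_4=\bar\tau$, $z_3=-\tau$, $\omega_4=t$, $\omega_3=u$ and $\omega_1=-x(t+u)$. The dipole term is $-y\kappa\langle\Phi\rangle$, with the $bg$ value of $\langle\Phi\rangle$. Equation (3.13) turns $\int_0^1dx/x$ into $L_m$. The four contact terms are
$$
\Big\langle\frac{\omega_3z_{12}}{\omega_4z_{23}}\Big\rangle=\frac{\bar\tau}{\tau}L_2,\qquad
\Big\langle\frac{\omega_2z_{43}}{\omega_1z_{32}}\Big\rangle=\frac{X_2-L_2-L_m}{\tau},
$$
$$
\Big\langle\frac{\omega_3z_{42}}{\omega_1z_{23}}\Big\rangle=-\frac{\bar\tau}{\tau}(L_2+\bar\tau L_m),\qquad
\Big\langle\frac{\omega_2z_{13}}{\omega_4z_{32}}\Big\rangle=\frac{\frac32-X_2+L_2}{\tau}.
$$
The first two multiply $c_S$ and the last two multiply $c_O$. Inserting these averages in Eq. (C.1) and adding Eq. (3.2) gives Eqs. (4.1)–(4.3).
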